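\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathbb U}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ee}{\mathfrak e}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf 1}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\hc}{\mathrm{h.c.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

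\title[Time scales of Bogoliubov theory for the Nelson model]{Time Scales of Renormalized Bogoliubov Theory for the Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study for how long Bogoliubov theory approximates, in norm, the dynamics of $N$ bosons in the renormalized Nelson model with coupling $N^{-1/2}$. Around any finite-energy solution of the Schr\"odinger--Klein--Gordon equations the error is at most $Ce^{Ct}N^{-1/2}$, and an unstable standing wave shows that the resulting time scale $\ln N$ is optimal in this generality. Around dispersive solutions the error is at most $C(1+t)N^{-1/2}$. At $t=\tau\sqrt N$ we compute the limit of the overlap between the exact and the approximate state in terms of the one-particle self-energy. Its modulus is less than one for every dispersive solution and every initial fluctuation. For such solutions the approximation therefore holds up to time $T_N$ if and only if $T_N=o(\sqrt N)$.
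\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Many bosons that are weakly coupled to a quantized scalar field follow, to leading order, a system of classical equations. Bogoliubov theory describes the fluctuations around this classical motion by a quadratic Hamiltonian. In the Nelson model \cite{Ne}, both the many-body Hamiltonian and the quadratic one need an ultraviolet renormalization. Falconi, Lampart, Leopold and Mitrouskas \cite{FLLM} constructed the renormalized Bogoliubov evolution and proved that it approximates the many-body state in norm. Their error bound is of order
\begin{equation}\label{eq:FLLM}
e^{CR(t)}\,\frac{\sqrt{\ln N}}{N^{1/4}},\qquad R(t)=1+\int_0^t\big(\|u_s\|_{H^3}^{10}+\|\alpha_s\|_{\h_{5/2}}^{10}\big)ds,
\end{equation}
where $(u_s,\alpha_s)$ is the classical solution. Since $R(t)\ge t$, this gives no information beyond times of order $\ln N$, whatever the solution.

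In this paper we determine the time of validity. It is $\ln N$ in the worst case, and it is exactly $\sqrt N$ when the classical solution disperses. In particular, dispersion never makes the approximation uniform in time, in contrast to the Bose gas with a pair potential. The reason is that each particle keeps interacting with its own field after it has separated from the others.

\subsection{The Nelson Hamiltonian}

Let $\cF$ be the bosonic Fock space over $L^2=L^2(\R^3)$, and let $\mathcal H_N=L^2_{\rm sym}(\R^{3N})\otimes\cF$. Put $\omega(k)=\sqrt{k^2+1}$, $G_x(k)=\omega(k)^{-1/2}e^{-ikx}$, $G_x^\Lambda=\id_{|k|\le\Lambda}G_x$ and $\hat\phi^\Lambda(x)=a(G_x^\Lambda)+a^*(G_x^\Lambda)$. With
\[
H_N^\Lambda=\sum_{j=1}^N\big(-\Delta_j+N^{-1/2}\hat\phi^\Lambda(x_j)\big)+\dG_a(\omega),\qquad E^\Lambda=\int_{|k|\le\Lambda}\frac{dk}{\omega(k^2+\omega)},
\]
the renormalized Hamiltonian $H_N$ is defined by $e^{-itH_N}=\text{s-}\lim_{\Lambda\to\infty}e^{-it(H_N^\Lambda+E^\Lambda)}$, see \cite{Ne,GW}.

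Let $\phi_\alpha(x)=2\Re\langle G_x,\alpha\rangle$ and $\|\alpha\|_{\h_s}=\|\omega^s\alpha\|_2$. The Schr\"odinger--Klein--Gordon (SKG) equations are
\begin{equation}\label{eq:SKG}
i\dot u_t=h_tu_t,\qquad i\dot\alpha_t=\omega\alpha_t+\int G_x|u_t(x)|^2dx,
\end{equation}
where $h_t=-\Delta+\phi_{\alpha_t}-\frac12\langle u_t,\phi_{\alpha_t}u_t\rangle$. We always take data $(u,\alpha)\in H^1\oplus\h_{1/2}$ with $\|u\|_2=1$, and we consider $t\ge0$.

\subsection{Main results}

Fluctuations are elements of $\cF\otimes\cF$, the Fock space over $\mathfrak H=L^2\oplus L^2$, with vacuum $\Omega$. The operators $b,b^*$ act on the first factor and $a,a^*$ on the second. We write $c(f\oplus g)=b(f)+a(g)$, $\Phi(z)=c(z)+c^*(z)$, $\cN=\cN_b+\cN_a$ and $\mathbb T=\dG_b(-\Delta)+\dG_a(\omega)$. Let $\cF_{\perp u}$ be the Fock space over $\{u\}^\perp$, and let $W(f)=e^{a^*(f)-a(f)}$. The excitation map $X_t$ of \cite{LNSS,FLLM} is the isometry from $\mathcal H_N$ onto the subspace $\{\cN_b\le N\}$ of $\cF_{\perp u_t}\otimes\cF$ whose adjoint is
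\[
X_t^*\chi=W(\sqrt N\alpha_t)\sum_{n=0}^Nu_t^{\otimes(N-n)}\otimes_{\rm s}\chi^{(n)}.
\]
With $q_t=1-|u_t\rangle\langle u_t|$ and $b_{x,t}=\int q_t(x,y)b_y\,dy$, the Bogoliubov Hamiltonian is
\[
\mathbb H^\Lambda(t)=\dG_b(h_t)+\dG_a(\omega)+D(t)+D(t)^*,\qquad D(t)=\int u_t(x)\,b_{x,t}^*\,\hat\phi^\Lambda(x)\,dx .
\]
Let $\U^\Lambda(t)$ be its propagator. The renormalized Bogoliubov evolution is
\begin{equation}\label{eq:U}
\U(t)=\text{s-}\lim_{\Lambda\to\infty}\U^\Lambda(t)e^{-itE^\Lambda},
\end{equation}
constructed in \cite{FLLM} for data in $H^3\oplus\h_{5/2}$. We study the error
\[
\mathscr D_N(t,\chi)=\big\|e^{-itH_N}X_0^*\chi-X_t^*\U(t)\chi\big\|,\qquad \chi\in\cF_{\perp u}\otimes\cF .
\]
For $\eta\in(0,\frac12]$, which may be arbitrarily small, we set
\[
\|\chi\|_\eta=\|(\cN+1)^{3/2+\eta}\chi\|+\|\mathbb T^\eta\chi\| .
\]
This is finite on a dense subspace of $\cF_{\perp u}\otimes\cF$. The subspace contains $\Omega$, for which $X_0^*\Omega$ is an exact product state.

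\medskip\noindent\textbf{Finite-energy solutions.}
The role of $R(t)$ is taken over by
\[
S(t)=\int_0^tr(s)\,ds,\qquad r(s)=\|u_s\|_{6}^{4/3}+\|\phi_{\alpha_s}\|_{6}^{4/3}.
\]
Conservation of energy gives $S(t)\le Ct$.

\begin{theorem}\label{thm:general}
Let $(u,\alpha)\in H^1\oplus\h_{1/2}$ with $\|u\|_2=1$. The limit \eqref{eq:U} exists on $\cF_{\perp u}\otimes\cF$. For each $\eta\in(0,\frac12]$ there is $C$ such that, for all $N\ge1$, $t\ge0$ and $\chi\in\cF_{\perp u}\otimes\cF$,
\[
\mathscr D_N(t,\chi)\le Ce^{CS(t)}\,\frac{(1+t)^{1+\eta}}{\sqrt N}\,\|\chi\|_\eta .
\]
\end{theorem}

Thus the approximation always holds up to a small multiple of $\ln N$. Without further assumptions this time scale cannot be improved.

\begin{theorem}\label{thm:unstable}
There are a standing wave of \eqref{eq:SKG} with data in $H^3\oplus\h_{5/2}$ and $\|u\|_2=1$, and constants $\lambda,C>0$, such that $\mathscr D_N(t,\Omega)\ge1-CN^{1/6}e^{-\lambda t/3}$ for all $N$ and $t$.
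\end{theorem}

\noindent\textbf{Dispersive solutions.}
We call a solution \emph{dispersive} if
\begin{equation}\label{eq:disp}
\int_t^\infty r(s)\,ds\le C(1+t)^{-\delta_0}\qquad\text{for some }\delta_0>0 .
\end{equation}
It suffices that the two $L^6$-norms decay like $t^{-\gamma}$ with $\gamma>\frac34$, whereas localized free waves decay like $t^{-1}$. For a dispersive solution, $u_+=\lim_{t\to\infty}e^{-it\Delta}u_t$ exists in $L^2$ and belongs to $H^1$. There are many such solutions, and they need not be small.

\begin{proposition}\label{prop:wave}
For all Schwartz functions $u_+,\alpha_+$ with $\|u_+\|_2=1$ there is a dispersive solution with data in $H^3\oplus\h_{5/2}$ such that $(e^{-it\Delta}u_t,e^{it\omega}\alpha_t)\to(u_+,\alpha_+)$.
\end{proposition}

To describe times of order $\sqrt N$, let $\ee(p,k)=(p-k)^2+\omega(k)-p^2$ and introduce the renormalized self-energy
\[
\Sigma(p)=\int\frac{dk}{\omega(k)}\Big(\frac1{k^2+\omega(k)}-\frac1{\ee(p,k)-i0}\Big).
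\]
We regard $\Sigma$ as a Fourier multiplier and put $\langle\Sigma\rangle=\langle u_+,\Sigma u_+\rangle$. The rate at which particles leave the condensate by emitting a field quantum is the measure $\nu$ given by
\[
\int f\,d\nu=2\pi\iint|\hat u_+(p)|^2\,\omega(k)^{-1}f(p-k)\,\delta(\ee(p,k))\,dk\,dp .
\]
Finally, let $\Theta(t)$ be the real-linear flow on $\mathfrak H$ of
\begin{equation}\label{eq:lin}
i\dot f=h_tf+q_t\phi_gu_t,\qquad i\dot g=\omega g+2\int G_x\Re\big(\bar u_t\,q_tf\big)(x)\,dx .
\end{equation}
We shall see that $e^{it(-\Delta\oplus\omega)}\Theta(t)$ converges to an invertible map $Y_+$. Writing $\dagger$ for the adjoint with respect to $\Re\langle\cdot,\cdot\rangle$, we define
\[
\zeta=Y_+^\dagger\big((\Sigma-\langle\Sigma\rangle)u_+\oplus0\big).
\]

\begin{theorem}\label{thm:sharp}
Let the solution be dispersive.

\textup{(a)} For each $\eta\in(0,\frac12]$ there is $C$ such that, for all $N\ge1$, $t\ge0$ and $\chi\in\cF_{\perp u}\otimes\cF$,
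\[
\mathscr D_N(t,\chi)\le C\,\frac{1+t}{\sqrt N}\,\|\chi\|_\eta .
\]

\textup{(b)} We have $\zeta\ne0$. If $t=t_N$ satisfies $t_N/\sqrt N\to\tau\in(0,\infty)$, then for every $\chi\in\cF_{\perp u}\otimes\cF$
\[
\big\langle X_t^*\U(t)\chi,e^{-itH_N}X_0^*\chi\big\rangle\longrightarrow
\exp\Big(-\frac{i\tau^2}2\int\big(\Sigma-\Re\langle\Sigma\rangle\big)d\nu\Big)\big\langle\chi,e^{-i\tau\Phi(\zeta)}\chi\big\rangle .
\]
\end{theorem}

For $\chi=\Omega$ the limit has modulus $\exp\big(-\frac{\tau^2}2(\|\zeta\|^2+\int|\Im\Sigma|\,d\nu)\big)$. The first term reflects the change of the dispersion relation by $\Sigma/N$. The second counts particles that have emitted twice.

\begin{corollary}\label{cor}
For every dispersive solution and every unit vector $\chi\in\cF_{\perp u}\otimes\cF$, we have $\sup_{t\le T_N}\mathscr D_N(t,\chi)\to0$ if and only if $T_N=o(\sqrt N)$.
\end{corollary}

\begin{proof}
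Sufficiency follows from (a) and density. For necessity, note that $\Im\Sigma\le0$ and that $\Phi(\zeta)$ has no eigenvalues. Hence the limit in (b) has modulus less than one for every $\tau>0$.
\end{proof}

We do not determine the time of validity near stable standing waves, and we do not describe the state for $t\gg\sqrt N$.

\subsection{Comparison with the literature}

The SKG equations were derived from the renormalized Nelson model in \cite{AF}. The closest work is \cite{FLLM}, whose setting we adopt. Theorem~\ref{thm:general} improves \eqref{eq:FLLM} in the rate, in the dependence on time and in the regularity of $(u,\alpha)$. The conditions on $\chi$ differ: \cite{FLLM} requires a third moment of $\cN$ and finite energy after a dressing, while we require a slightly higher moment, an arbitrarily small power of $\mathbb T$, and no dressing. With a fixed cutoff, the rate $N^{-1/2}$ and higher-order corrections were obtained in \cite{FLMP}. The Fr\"ohlich model is treated in \cite{Le}. These works rely on Gr\"onwall's inequality and do not reach polynomial times.

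For bosons with a pair potential, dispersion leads to bounds that are uniform in time \cite{DL,NRS}. On the torus, an error that grows linearly in time was recently obtained for a stationary condensate \cite{BBM}. Corrections to the dispersion relation of a single particle coupled to a field with cutoff are studied in \cite{CM}. We know of no earlier result on the norm approximation for the renormalized Nelson model beyond logarithmic times in this regime, or on its breakdown.

Scattering for the SKG equations with small data is proved in \cite{You,BC}, and orbital instability of standing waves with small frequency in \cite{KO}. Here the mass and the coupling are fixed, so we construct the solutions we need. Proposition~\ref{prop:wave} uses the final-state method of \cite{OT}. Theorem~\ref{thm:unstable} uses a minimax over dilations in the spirit of \cite{Je} and a continuity argument for growing modes as in \cite{GS}. For classical particles, the failure of the mean-field limit at time $\ln N$ near unstable states appears in \cite{HN}.

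\subsection{Outline of the proofs}

\textbf{General idea.}
We use Nelson's dressing only to pass to a cutoff $\Lambda$ that is a power of $N$. We then work in the interaction picture of $\U^\Lambda$. The remaining generator is large, but its time integral $Z_t$ is small. The Nelson interaction integrated over an interval $J$ has size $|J|^{1/2}$, both for short intervals (the ultraviolet divergence) and for long ones (real emission). So $Z$ has finite $2$-variation, like a Brownian path. This is the borderline case of Young's integration theory \cite{Yo}, in which one loses only a factor $\ln N$. Young integrals were applied to Schr\"odinger equations in \cite{CG}.

\smallskip\noindent\textbf{Size of the generator.}
The variation of $Z$ is estimated by a smoothing inequality in the sense of Kato \cite{Ka} and by Strichartz estimates for orthonormal functions \cite{FLLS,FS}. It is of order $T/\sqrt N$ on $[0,T]$. The logarithm enters only at second order. This proves Theorem~\ref{thm:general}.

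\smallskip\noindent\textbf{Times of order $\sqrt N$.}
Up to errors that are smaller by a power of $N$, $Z$ consists of a phase, a linear term, and a cubic creation operator together with its adjoint. The partial contractions of the cubic operator are small, so it behaves like a single bosonic mode. This is the mechanism of the fourth moment theorem \cite{NP}. The evolution is then approximately a Weyl operator, and its phase is given by a two-loop computation. As in \cite{EY}, the crossing diagram is negligible.

\section{Preliminaries}

\subsection{Fock spaces and excitation map}

Put $\eps=N^{-1/2}$ and $F(y)=[1-y]_+^{1/2}-1$. Let $\mathcal U_N(t)$ be the propagator on $\cF\otimes\cF$ of
\begin{equation}\label{eq:gen}
\mathbb H^\Lambda(t)+\big(D(t)F(\eps^2\cN_b)+\hc\big)+\eps\int b_{x,t}^*b_{x,t}\hat\phi^\Lambda(x)\,dx-\eps\,\cN_b\langle u_t,\hat\phi^\Lambda u_t\rangle .
\end{equation}
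To construct $\U^\Lambda$ and $\mathcal U_N$, factor out $e^{-it\omega}$ and the propagator of $h_t$ \cite{Ya}. The generator of $\U^\Lambda$ then becomes quadratic with continuous Hilbert--Schmidt kernels. The operator \eqref{eq:gen} preserves $\{\cN_b\le n\}$ for each $n\ge N$, and there it becomes linear in $a,a^*$ with bounded coefficients. Both propagators are therefore given by Dyson series.

Let
\begin{equation}\label{eq:tildeH}
\widetilde H(t)=\sum_{j=1}^N\big((h_t)_j+\eps\hat\phi^\Lambda(x_j)-\eps\langle u_t,\hat\phi^\Lambda u_t\rangle\big)+\dG_a(\omega).
\end{equation}
The transformation rules of the excitation map \cite{LNSS}, \cite[Lem.~2.1]{FLLM} show that $\Psi(t)$ evolves with $\widetilde H(t)$ if and only if $X_tW(\sqrt N\alpha_t)\Psi(t)$ evolves with $\mathcal U_N(t)$. Our main object is
\[
\cV(t)=\U^\Lambda(t)^*\,\mathcal U_N(t).
\]
It solves $i\partial_t\cV=\mathcal R_t\cV$ when tested against vectors with finitely many particles. Here $\mathcal R_t$ is the sum of the last three terms of \eqref{eq:gen}, conjugated with $\U^\Lambda(t)$.

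We fix an orthonormal basis $(e_j)$ of $\mathfrak H$ consisting of real functions and write $c_j=c(e_j)$. For $m\ge1$ let $\Pi_m=\id(\cN\le m)$. For a tensor $\cT=(\cT_{ijk})$, let $\|\cT\|_{\rm HS}$ be its $\ell^2$-norm. Let $\|\cT\|_{(n)}$ be its norm as an operator from the $n$-th index to the other two. A normal ordered monomial $\sum\cT_{ijk}:\!c_i^\#c_j^\#c_k^\#\!:$ has norm at most $Cm^{3/2}\|\cT\|_{\rm HS}$ on the range of $\Pi_m$. If its $n$-th factor is the only creation operator, or the only annihilation operator, the norm is at most $Cm^{3/2}\|\cT\|_{(n)}$.

\subsection{Notation}

We work on a time interval $[0,T]$ with $T\ge1$, and we write $\ell=\ln N$. We may assume that $N$ is large. Constants $C$ and small exponents $\beta>0$ may change from line to line. They depend on $(u,\alpha)$ and on the fixed parameters $\eta,A,B$, but not on $N,\Lambda,T,m$. We write
\[
X\lesssim X'\quad\text{if}\quad X\le Ce^{CS(T)}X' .
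\]
For dispersive solutions the exponential is bounded. The Schatten classes are denoted by $\gS^s$, and Hilbert--Schmidt operators are identified with their kernels.

\subsection{The SKG equations}

The system \eqref{eq:SKG} is globally well posed in $H^s\oplus\h_{s-1/2}$ for $s\ge0$, and solutions are bounded in $H^1\oplus\h_{1/2}$ uniformly in time; see \cite{Pe} and \cite[Prop.~2.2]{FLLM}. Note that $\|\phi_g\|_{H^{s+1/2}}\le C\|g\|_{\h_s}$. Put $w_t=e^{-it\Delta}u_t$. Since $r$ is bounded, H\"older's inequality gives
\begin{equation}\label{eq:r}
\|u_t\|_4^2+\|\dot w_t\|_2\le Cr(t).
\end{equation}
To treat both theorems at once, we put $\delta=0$ for general solutions and $\delta=\min(\frac14,\frac34\delta_0)$ for dispersive ones. With $S_J=\int_Jr$, we have in both cases
\begin{equation}\label{eq:tail}
S_{[t,T]}^{3/4}+S_{[t,T]}\lesssim(1+t)^{-\delta}.
\end{equation}

\subsection{Paths of finite variation}

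For a continuous path $f$ in a Banach space, let $[f]_{p,J}=\sup(\sum_i\|f_{t_{i+1}}-f_{t_i}\|^p)^{1/p}$, where the supremum is over partitions of $J$. We omit $J$ when $J=[0,T]$, and we put $\|f\|_{V^p}=\sup\|f\|+[f]_p$. For any bounded bilinear product, Young's inequality \cite{Yo,FV} states that
\begin{equation}\label{eq:young}
\Big[\int_0^\cdot f\,dg\Big]_q\le C\|f\|_{V^p}[g]_q\qquad\text{if }\tfrac1p+\tfrac1q>1 .
\end{equation}
We need two more facts. The first comes from Young's own argument. The second is a form of the embedding $V^p\subset U^q$ of \cite{KoT}.

\begin{lemma}\label{lem:var}
\textup{(a)} Let $T\le N$, and let $f$ be Lipschitz with constant at most $N^C$. Then
\[
\Big[\int_0^\cdot f\,dg\Big]_2\le\big(\sup\|f\|+C'\ell\,[f]_2+N^{-1}\big)[g]_2 ,
\]
where $C'$ depends only on $C$.

\textup{(b)} Let $\mathcal S_t$ be linear maps with $\|\mathcal S_tx\|_{L^q_t}\le\|x\|$ for all $x$, and let $p<q$. Then $\|\mathcal S_tf_t\|_{L^q_t}\le C\|f\|_{V^p}$.
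\end{lemma}

\begin{proof}
(a) Divide $J=[s,t]$ into $n$ equal parts. An integration by parts on each part shows that $\int_Jf\,dg$ differs from its left Riemann sum by at most $N^C|J|n^{-1/2}[g]_{2,J}$. In a partition with $j$ interior points, the Cauchy--Schwarz inequality provides a point whose removal changes the Riemann sum by at most $j^{-1}[f]_{2,J}[g]_{2,J}$. Removing all interior points, with $n$ a large power of $N$, gives
\[
\Big\|\int_Jf\,dg-f_s(g_t-g_s)\Big\|\le(C'\ell\,[f]_2+N^{-1})[g]_{2,J}.
\]
Now sum the squares over a partition.

(b) Let $\|f\|_{V^p}=1$. Let $f^{(j)}$ be the step function that is reset to $f$ each time $f$ has moved by $2^{-j}$. Then $f^{(j+1)}-f^{(j)}$ has at most $C2^{jp}$ steps, each of size at most $2^{1-j}$. It contributes at most $C2^{jp/q-j}$, which is summable in $j\ge0$.
\end{proof}

\section{Bogoliubov theory and the norm approximation}

\subsection{The fluctuation dynamics}

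The first ingredient is proved in Section~\ref{sec:cutoff}.

\begin{lemma}\label{lem:cutoff}
For each $\eta$ there is $A_0\ge1$ such that, for $\Lambda\ge N^{A_0}$, $t\le N$ and $\chi\in\cF_{\perp u}\otimes\cF$,
\[
\big\|X_te^{-itH_N}X_0^*\chi-e^{-itE^\Lambda}\mathcal U_N(t)\chi\big\|\le CN^{-1}\|\chi\|_\eta .
\]
\end{lemma}

From now on we fix $A=6A_0$ and assume
\begin{equation}\label{eq:standing}
N\le\Lambda\le N^A,\qquad 1\le T\le N,\qquad e^{S(T)}\le N .
\end{equation}
The second ingredient is proved in Section~\ref{sec:generator}.

\begin{proposition}\label{prop:Z}
We can write $\mathcal R_t=\dot Z_t+\mathcal E_t$, where $Z_0=0$ and $\dot Z_t$ is a symmetric polynomial in $c,c^*$ of degree at most $d=d(A)$. For $Tm\le N^{2/3}$ we have $\|\dot Z_t\Pi_m\|\le N^C$, $\|\mathcal E_t\Pi_m\|\lesssim N^{-4}$ and
\begin{equation}\label{eq:Zbound}
[Z\Pi_m]_2\lesssim\eps T^{1+\eta/2}m^{3/2}+(\ell\eps Tm)^2 .
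\end{equation}
For dispersive solutions, \eqref{eq:Zbound} holds with $\eta=0$.
\end{proposition}

The next lemma shows that an approximate solution only has to solve the equation in the sense of $2$-variation.

\begin{lemma}\label{lem:stab}
Let $M\ge\ell^2$ and $3TM\le N^{2/3}$, and put $\mathsf z=[Z\Pi_{3M}]_2$. Let $\varphi$ be a Lipschitz path in the unit ball of $\operatorname{Ran}\Pi_M$, with defect $\mathsf e_t=\varphi_t-\varphi_0+i\int_0^t\dot Z_s\varphi_s\,ds$. Then for $t\le T$
\[
\|\cV(t)\varphi_0-\varphi_t\|\lesssim(1+\ell\mathsf z)^2[\mathsf e]_2+N^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\xi_t=\cV(t)\psi$ for an arbitrary unit vector $\psi$. For $j\le3M$ the path $\Pi_j\xi$ is Lipschitz with constant $N^C$. For $j+d\le3M$ it satisfies
\[
i\partial_t\Pi_j\xi=\Pi_j\dot Z\,\Pi_{j+d}\xi+\Pi_j\mathcal E\xi .
\]
Fix an interval $J$, and put $x_j=[\Pi_j\xi]_{2,J}$, $\mathsf z_J=[Z\Pi_{3M}]_{2,J}$ and $\varrho=\sup_t\|\mathcal E_t\Pi_{3M}\|$. Lemma~\ref{lem:var}(a) gives
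\[
x_j\le(2+C'\ell x_{j+d})\mathsf z_J+|J|\varrho .
\]
Suppose that $C'\ell\mathsf z_J\le\frac12$. We iterate $\lfloor M/d\rfloor$ times and end with $x_{3M}\le|J|N^C$. Since $M\ge\ell^2$, this gives $x_{2M}\lesssim\mathsf z_J+|J|N^{-4}$.

The function $J\mapsto\mathsf z_J^2$ is continuous and superadditive. So $[0,T]$ can be divided into at most $1+(2C'\ell\mathsf z)^2$ intervals of this kind. Summing over them and using the Cauchy--Schwarz inequality, we get
\[
[\Pi_{2M}\xi]_2\lesssim\mathsf z(1+\ell\mathsf z)+N^{-3}.
\]
Now $\frac d{dt}\langle\varphi,\xi\rangle=\langle\dot{\mathsf e},\Pi_{2M}\xi\rangle+\langle i\mathcal E\varphi,\xi\rangle$. By Lemma~\ref{lem:var}(a) again, $|\langle\varphi_t,\cV(t)\psi\rangle-\langle\varphi_0,\psi\rangle|$ satisfies the asserted bound. Take the supremum over $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $T=\max(1,t)$. Put $x=\eps T^{1+\eta/2}m^{3/2}$, or $x=\eps Tm^{3/2}$ for dispersive solutions. Suppose that $x\le\ell^{-4}$, and let $M=m+\lceil\ell^2\rceil$. Then \eqref{eq:Zbound} gives $\mathsf z\lesssim\ell^3x$ and $[Z\Pi_m]_2\lesssim x$. We apply Lemma~\ref{lem:stab} to a constant path $\varphi=\chi\in\operatorname{Ran}\Pi_m$, whose defect is $iZ\chi$. This yields
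\begin{equation}\label{eq:crude}
\|(\cV(t)-1)\Pi_m\|\lesssim x\qquad\text{whenever }x\le\ell^{-4}.
\end{equation}
It follows that, for all $m$ and $t$,
\begin{equation}\label{eq:allm}
\|(\cV(t)-1)\Pi_m\|\lesssim\eps T^{1+\eta}m^{3/2+\eta/2}.
\end{equation}
Indeed, this is trivial if $e^{S(T)}>N$ or if the right-hand side exceeds one. Otherwise \eqref{eq:standing} holds and $x\le N^{-\beta}\le\ell^{-4}$.

We decompose $\chi$ dyadically in $\cN$ and sum \eqref{eq:allm}. With Lemma~\ref{lem:cutoff} and the abbreviation $\U_\Lambda=\U^\Lambda(t)e^{-itE^\Lambda}$, we obtain
\begin{equation}\label{eq:withcutoff}
\|X_te^{-itH_N}X_0^*\chi-\U_\Lambda\chi\|\lesssim\eps T^{1+\eta}\|\chi\|_\eta
\end{equation}
for $t\le N$ and $N^{A_0}\le\Lambda\le N^{2A_0}$.

The first vector in \eqref{eq:withcutoff} does not depend on $\Lambda$. Hence $\U_\Lambda\chi$ varies by at most twice the right-hand side on this range of $\Lambda$. The ranges that belong to $N,N^2,N^4,\dots$ are adjacent, and the bounds are summable. Therefore $\U_\Lambda\chi$ converges, and
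\begin{equation}\label{eq:Urate}
\|(\U_\Lambda-\U(t))\chi\|\lesssim N^{-1/2}T^{1+\eta}\|\chi\|_\eta\qquad\text{for }\Lambda\ge N^{A_0},\ t\le N.
\end{equation}
By density the limit \eqref{eq:U} exists on $\cF_{\perp u}\otimes\cF$. Since $X_t^*X_t=1$, the theorem follows from \eqref{eq:withcutoff} and \eqref{eq:Urate}. For $t>N$ it is trivial.\qed

\section{Times of order $\sqrt N$}

In this section the solution is dispersive. We fix $B$ and assume
\begin{equation}\label{eq:regime}
\Lambda=N^A,\qquad \ell^{-B}\le\eps T\le B,\qquad m\le\ell^B .
\end{equation}
We call a quantity \emph{negligible} if it is $O(N^{-\beta})$ for some $\beta>0$. This property is unaffected by powers of $\ell$.

\subsection{The leading part of the generator}

For a tensor $\cK$ let $\cA(\cK)=\sum\cK_{ijk}c_i^*c_j^*c_k^*$. The following is proved in Sections~\ref{sec:generator} and~\ref{sec:phase}.

\begin{proposition}\label{prop:fine}
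There are tensors $\cK_t$ and real numbers $\theta_t$, vanishing at $t=0$ and Lipschitz with constant $N^C$, with the following properties. Put $\cA_t=\cA(\cK_t)$ and
\[
Z_t^0=\cA_t+\cA_t^*+\eps t\,\Phi(\zeta),\qquad \mathcal J_t=\int_0^t\langle\dot\cA_s\Omega,\cA_s\Omega\rangle\,ds .
\]

\textup{(i)} $[(Z-Z^0-\theta)\Pi_m]_2$ is negligible, and $[\theta]_1\le C\ell$.

\textup{(ii)} $[\cK]_2\le C\eps T$ in the norm $\|\cdot\|_{\rm HS}$, and $[\cK]_2$ is negligible in each norm $\|\cdot\|_{(n)}$.

\textup{(iii)} $|\mathcal J_T+i\theta_T|\le C(\eps T)^2$. If $\eps T\to\tau$, then $\mathcal J_T+i\theta_T\to\frac{i\tau^2}2\int(\Sigma-\Re\langle\Sigma\rangle)\,d\nu$.
\end{proposition}

Let $M=2m+\lceil\ell^2\rceil$ and $\hat Z_t=\Pi_MZ^0_t\Pi_M$.

\begin{lemma}\label{lem:weyl}
For unit vectors $\chi\in\operatorname{Ran}\Pi_m$, the norm of
$\cV(T)\chi-e^{-i\theta_T-i\Im\mathcal J_T}e^{-i\hat Z_T}\chi$ is negligible, uniformly in $\chi$.
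\end{lemma}

\begin{proof}
Contracting one or two indices of $\overline{\cK}$ and $\cK'$ gives a tensor with $\ell^2$-norm at most $\max_n\|\cK\|_{(n)}\|\cK'\|_{\rm HS}$. The same holds with the roles of $\cK$ and $\cK'$ exchanged. Wick's theorem therefore gives
\begin{equation}\label{eq:ccr}
\begin{gathered}
\big\|\big([\cA(\cK)^*,\cA(\cK')]-\langle\cA(\cK)\Omega,\cA(\cK')\Omega\rangle\big)\Pi_M\big\|\le CM^2\max_n\|\cK\|_{(n)}\|\cK'\|_{\rm HS},\\
\|[c(\zeta),\cA(\cK)]\Pi_M\|\le CM\max_n\|\cK\|_{(n)} .
\end{gathered}
\end{equation}
In particular $[\cA_t^*,\cA_t]\le C$ on $\operatorname{Ran}\Pi_M$. From $\|\cA_t\psi\|^2=\|\cA_t^*\psi\|^2+\langle\psi,[\cA_t^*,\cA_t]\psi\rangle$ we get by induction that $\|\cA_t\id(\cN=j)\|^2\le C(j+1)$ for $j\le M$. Hence $\|\hat Z_t\|\le C\sqrt M$.

Since $\hat Z_t$ changes $\cN$ by at most three, Taylor's formula of order $n=\lfloor(M-m-6)/3\rfloor\ge M/7$ gives, for $0\le\mu\le1$,
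\begin{equation}\label{eq:boundary}
\|(1-\Pi_{M-6})e^{-i\mu\hat Z_t}\chi\|\le(C\sqrt M)^n/n!\le e^{-M}.
\end{equation}
This is smaller than any power of $N$. In commutators that act on these vectors we may thus replace $\hat Z$ by $Z^0$.

Define $\mathcal B$ by $\mathcal B_0=0$ and $\dot{\mathcal B}=\Pi_M([Z^0,\dot Z^0]+2i\Im\dot{\mathcal J})\Pi_M$. The scalar part of the commutator is $-2i\Im\dot{\mathcal J}$. So $[\mathcal B]_2$ is negligible by \eqref{eq:ccr}, Proposition~\ref{prop:fine}(ii) and Lemma~\ref{lem:var}(a).

Let $\vartheta=\theta+\Im\mathcal J$ and $\varphi_t=e^{-i\vartheta_t}e^{-i\hat Z_t}\chi$. Duhamel's formula gives
\[
\frac d{dt}e^{-i\hat Z}=-i\dot{\hat Z}e^{-i\hat Z}-\int_0^1(1-\mu)e^{-i\mu\hat Z}[\hat Z,\dot{\hat Z}]e^{-i(1-\mu)\hat Z}d\mu .
\]
Up to $O(N^{-4})$, it follows that
\[
\dot\varphi+i\dot Z\varphi=i(\dot Z-\dot Z^0-\dot\theta)\varphi-e^{-i\vartheta}\int_0^1(1-\mu)e^{-i\mu\hat Z}\dot{\mathcal B}\,e^{-i(1-\mu)\hat Z}\chi\,d\mu .
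\]
The paths $e^{-i\vartheta}$ and $e^{-i\mu\hat Z}$ have $V^2$-norms at most $\ell^C$ and Lipschitz constants at most $N^C$. By Lemma~\ref{lem:var}(a) and Proposition~\ref{prop:fine}(i), used with a larger $B$, the defect of $\varphi$ has negligible $2$-variation. Since $\mathsf z\le\ell^C$ by \eqref{eq:Zbound}, Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We may assume $t\le N$, and we take $\Lambda=N^A$. We use \eqref{eq:Urate} with $N^6$ in place of $N$. Together with Lemma~\ref{lem:cutoff} it gives
\begin{equation}\label{eq:reduce}
\|X_te^{-itH_N}X_0^*\chi-\U_\Lambda\cV(t)\chi\|+\|(\U(t)-\U_\Lambda)\chi\|\le CN^{-1}\|\chi\|_\eta .
\end{equation}

(a) Let $T=\max(1,t)$ and $x=\eps Tm^{3/2}$. By dyadic summation it suffices to show that $\|(\cV(t)-1)\Pi_m\|\le Cxm^{\eta/2}$. This is trivial if $xm^{\eta/2}>1$, and it follows from \eqref{eq:crude} if $x\le\ell^{-4}$. In the remaining case $T=t$, and \eqref{eq:regime} holds with $B=4+12/\eta$. Lemma~\ref{lem:weyl} and Proposition~\ref{prop:fine} then give, for unit vectors $\chi\in\operatorname{Ran}\Pi_m$,
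\[
\|(\cV(T)-1)\chi\|\le|\theta_T+\Im\mathcal J_T|+\|\hat Z_T\chi\|+CN^{-\beta}\le Cx .
\]

(b) By Lemma~\ref{lem:self} below, the level sets of $\Sigma$ have measure zero. Hence $(\Sigma-\langle\Sigma\rangle)u_+\ne0$, and so $\zeta\ne0$.

By density we may assume that $\chi$ is a unit vector with $\|\chi\|_\eta<\infty$ and with finitely many particles. By \eqref{eq:reduce} the overlap equals $\langle\chi,\cV(T)\chi\rangle+o(1)$, where $T=t_N$. We omit the index $T$ and put
\[
\chi_\mu=e^{i(1-\mu)\eps T\Phi(\zeta)}\chi,\qquad f(\mu)=\langle\chi_\mu,e^{-i\mu\hat Z}\chi\rangle .
\]
By \eqref{eq:boundary}, $f'(\mu)=-i\langle\chi_\mu,(\cA+\cA^*)e^{-i\mu\hat Z}\chi\rangle+o(1)$.

The tensors $\cK_T$ are bounded in $\ell^2$ and tend to zero weakly. Hence $\cA^*(\cN+1)^{-3/2}\to0$ strongly. The vectors $(\cN+1)^{3/2}\chi_\mu$ stay in a compact set, so $\cA^*\chi_\mu\to0$ uniformly in $\mu$. Likewise $\cA^*\chi\to0$. Commuting $\cA^*$ through the exponential with \eqref{eq:ccr}, we get
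\[
\cA^*e^{-i\mu\hat Z}\chi=-i\mu\|\cA\Omega\|^2e^{-i\mu\hat Z}\chi+o(1).
\]
Therefore $f'=-\mu\|\cA\Omega\|^2f+o(1)$. Since $\|\cA\Omega\|^2=2\Re\mathcal J$, we find $f(1)=e^{-\Re\mathcal J}f(0)+o(1)$. With Lemma~\ref{lem:weyl} we arrive at
\[
\langle\chi,\cV(T)\chi\rangle=e^{-\mathcal J_T-i\theta_T}\langle\chi,e^{-i\eps T\Phi(\zeta)}\chi\rangle+o(1).
\]
The claim follows from Proposition~\ref{prop:fine}(iii).\qed

\section{Estimates for the generators}

Throughout this section, integrals over field momenta are restricted to the ball of radius $\Lambda$, except in the definitions of $\Sigma$ and $\nu$.

\subsection{Preliminary estimates}

Define $C_t^\pm:L^2(\R^6)\to L^2$ by
\[
C_t^\pm f=\int\omega(k)^{-1/2}e^{\mp it\omega(k)}\,e^{-it\Delta}e^{\pm ikx}e^{it\Delta}f(\cdot,k)\,dk .
\]
With $\ee_\pm(p,k)=(p\mp k)^2\pm\omega(k)-p^2$, so that $\ee_+=\ee$, we have
\[
\widehat{C_t^\pm f}(p)=\int\omega^{-1/2}e^{-it\ee_\pm(p,k)}\hat f(p\mp k,k)\,dk .
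\]

\begin{lemma}\label{lem:kato}
We have $n_p^\pm(E):=\int\omega^{-1}\delta(\ee_\pm(p,k)-E)\,dk\le4\pi$. Consequently
\[
\|C_t^\pm f\|_{L^2_tL^2_x}\le C\|f\|_2,\qquad\Big\|\int_JC_t^{\pm*}f_t\,dt\Big\|_2\le C\|f\|_{L^2(J;L^2)} .
\]
\end{lemma}

\begin{proof}
Let $g_\pm(\varrho)=\varrho^2\pm\omega(\varrho)$, so that $g_\pm'\ge\varrho$. In polar coordinates,
\begin{equation}\label{eq:n}
n_p^\pm(E)=\frac\pi{|p|}\int_0^\Lambda\id\big(|g_\pm(\varrho)-E|\le2|p|\varrho\big)\frac\varrho{\omega(\varrho)}\,d\varrho .
\end{equation}
Two points $\varrho_1<\varrho_2$ in the support of the integrand satisfy $\frac12(\varrho_2^2-\varrho_1^2)\le2|p|(\varrho_1+\varrho_2)$, that is, $\varrho_2-\varrho_1\le4|p|$. This proves the first bound. The second follows from Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on the level sets of $\ee_\pm$. The third is its dual.
\end{proof}

The operator $C_t^+C_s^{+*}$ is the Fourier multiplier $K_{t-s}$, where $K_t(p)=\int\omega^{-1}e^{-it\ee(p,k)}dk$. Put
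\[
I_t=-i\int_0^tK_s\,ds,\qquad\Sigma^\Lambda=I_\infty+E^\Lambda .
\]
Then $\Sigma^\Lambda$ is the integral that defines $\Sigma$, restricted to $|k|\le\Lambda$.

\begin{lemma}\label{lem:self}
Uniformly in $\Lambda\ge2$ and $p$,
\[
|I_t-I_\infty|\le Ct^{-1/2},\qquad|\Sigma^\Lambda|\le C\langle p\rangle^{2/3},\qquad|\Sigma^\Lambda-\Sigma|\le C\langle p\rangle\Lambda^{-1/3}.
\]
The function $\Sigma$ is continuous, and its level sets have measure zero.
\end{lemma}

\begin{proof}
Let $g=g_+$, $y=2t|p|$, $\mu=(2\omega+1)^{-1}$ and $\operatorname{sinc}z=z^{-1}\sin z=\int_0^1\cos(sz)\,ds$. Since $\varrho/\omega=\mu g'$, polar coordinates and an integration by parts give
\[
K_t=\frac{4\pi i}t\Big(\Lambda\mu(\Lambda)\operatorname{sinc}(y\Lambda)e^{-itg(\Lambda)}-\int_0^\Lambda\big(\mu\cos y\varrho+\varrho\mu'\operatorname{sinc}y\varrho\big)e^{-itg}d\varrho\Big).
\]
The functions $\mu$ and $\varrho\mu'$ have bounded variation, and $g''\ge2$. By van der Corput's lemma the integral is $O(t^{-1/2})$. If $|p|\Lambda\ge1$, then also $|\operatorname{sinc}y\Lambda|\le t^{-1/2}$. If $|p|\Lambda<1$, the boundary term is a bounded multiple of an average of $t^{-1}e^{-itE}$ over energies $E\ge g(2)-2\ge1$. Its integral over $[t,\infty)$ is then $O(t^{-1/2})$. This proves the first bound, and with it the continuity of $\Sigma^\Lambda$.

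Since $|I_t|\le Ct\Lambda^2$, the choice $t=\Lambda^{-4/3}$ gives $|\Sigma^\Lambda|\le C\Lambda^{2/3}$. For $|k|\ge4|p|$ we have $\ee\ge k^2/2$, so the integrand of $\Sigma$ is at most $4|p||k|^{-4}$ in modulus. Splitting at $|k|=4\langle p\rangle$ gives the other two bounds.

Let $p_c=\min_{\varrho>0}g(\varrho)/(2\varrho)$. For $|p|<p_c$, symmetrization in $k$ gives
\[
\Sigma(p)=\int\omega^{-1}\Big(\frac1g-\frac g{g^2-4(p\cdot k)^2}\Big)dk,
\]
which is strictly decreasing in $|p|$. For $|p|>p_c$, formula \eqref{eq:n} gives $\Im\Sigma=-\pi^2|p|^{-1}(\omega(\varrho_+)-\omega(\varrho_-))$. Here $\varrho_-<\varrho_+$ are the two simple zeros of the strictly convex function $g(\varrho)-2|p|\varrho$. This expression is analytic in $|p|$, is nonzero, and tends to zero at $p_c$. So it takes each value on a discrete set of radii.
\end{proof}

We also use the Strichartz estimate for orthonormal functions \cite{FLLS,FS}. For an operator $X$ with values in $L^2$, let $\rho_X(t,x)=\sum_j|e^{it\Delta}Xe_j(x)|^2$. The estimate states that $\|\rho_X\|_{L^p_tL^q_x}\le C\|XX^*\|_{\gS^{2q/(q+1)}}$ for $1\le q<2$ and $\frac2p+\frac3q=3$. Since $2p>2$, Lemma~\ref{lem:var}(b) extends it to paths $X_t$:
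\begin{equation}\label{eq:ON}
\|\rho_X\|_{L^p_tL^q_x}\le C\|X\|^2_{V^2(\gS^s)},\qquad s=\frac{4q}{q+1}.
\end{equation}

\subsection{Estimates for the Bogoliubov evolution}

Let $\Theta^\Lambda$ be the flow of \eqref{eq:lin} with $G^\Lambda$ in place of $G$ in the two coupling terms. Write
\[
Y_tz=e^{it(-\Delta\oplus\omega)}\Theta^\Lambda(t)z=P_tz+Q_t\bar z
\]
with complex-linear $P_t,Q_t$. Conjugation with $\U^\Lambda(t)$ maps $c$ to $e^{-it(-\Delta\oplus\omega)}(P_tc+Q_tc^*)$, and it maps $\Phi(z)$ to $\Phi(\Theta^\Lambda(t)^\dagger z)$. The operator $P$ is invertible, and $PP^*=1+\gamma$. Here
\[
\gamma=QQ^*,\qquad\kappa=QP^T
\]
are the two-point functions of $\U^\Lambda\Omega$. Superscripts $b$ and $a$ denote components. Since $\langle u_t,f_t\rangle$ is conserved by \eqref{eq:lin}, we have $q_wQ^b=Q^b$, where $q_w=1-|w_t\rangle\langle w_t|$.

Let $\cL_tz=\cL'_tz+\cL_t''\bar z$ be the time integral of the generator of $Y$. The operator $\cL'$ is anti-self-adjoint. The operator $\cL''$ is symmetric and off-diagonal, and $\dot\cL''^{\,ba}=-i(q_w\otimes1)C_t^{+*}w_t$. By \eqref{eq:r},
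\begin{equation}\label{eq:Lv}
\|\cL''^{\,ba}+iv\|_{V^1(\gS^2)}\lesssim1,\qquad\text{where }v_t=\int_0^tC_s^{+*}w_s\,ds .
\end{equation}

Let $b(t,x)$ and $\hat\phi(t,x)$ be the conjugates of $b_{x,t}$ and $\hat\phi^\Lambda(x)$ with $\U^\Lambda(t)$. Their contractions in the vacuum are
\[
\langle b(t,x)^*b(t,x)\rangle=\rho_{Q^b}(t,x),\qquad\langle b(t,x)\hat\phi(t,x)\rangle=(e^{it\Delta}\sigma_t)(x),
\]
where $\sigma_t=C_t^+\kappa_t^{ba}+C_t^-\gamma_t^{ba}$.

\begin{lemma}\label{lem:bog}
For $2\le s\le\frac83$ and $\frac32\le q<2$,
\begin{gather}
\|Y\|_{V^{4/3}}\lesssim1,\qquad[\cL]_{4/3,[t,T]}+[Y]_{4/3,[t,T]}\lesssim(1+t)^{-\delta},\label{eq:B1}\\
\|Q\|_{V^2(\gS^s)}+\|\cL''\|_{V^2(\gS^s)}\lesssim T^{1/s-\delta(1-2/s)},\label{eq:B2}\\
\|\kappa-\cL''\|_{V^{4/3}(\gS^2)}+\|\gamma\|_{V^{4/3}(\gS^2)}\lesssim T^{1/2-\delta},\label{eq:B3}\\
\int_0^T\|\sigma_t-(\Sigma^\Lambda-E^\Lambda)w_t\|_2\,dt\lesssim T^{1-\delta},\label{eq:B4}\\
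\int_0^T\|\rho_{Q^b}(t)\|_q\,dt\lesssim T^{2/q-\delta/3}.\label{eq:B5}
\end{gather}
For dispersive solutions, $Y_+$ exists and is invertible, and
\begin{equation}\label{eq:B6}
\|Y_t-Y_+\|\le C(1+t)^{-\delta}+C\Lambda^{-1/2},\qquad\int_0^T\|\sigma_t+E^\Lambda w_t-\Sigma u_+\|_2\,dt\le CT^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
A matrix element of an increment of $\cL$ over $J$ consists of two kinds of terms. Some are space-time integrals of three factors: $u$ or $\phi_\alpha$, a free Schr\"odinger wave, and another free wave. We estimate these in $L^{4/3}_tL^6_x$, $L^4_tL^3_x$ and $L^\infty_tL^2_x$, using the Strichartz estimate. The others come from the projection and from the constant in $h_t$, and they are bounded by \eqref{eq:r}. Hence the increment has norm at most $C(S_J^{3/4}+S_J)$.

We solve the Young equation $dY=d\cL\,Y$ by contraction, using \eqref{eq:young}, on $O(1+S(T))$ intervals on which $S_J$ is small. Its solution depends continuously on $\cL$. It is the flow defined above if $\phi_\alpha$ is bounded, and in general by approximation of $\phi_\alpha$ in $L^{4/3}_tL^6_x$. With \eqref{eq:tail} this gives \eqref{eq:B1}.

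The argument also applies for $\Lambda=\infty$. Removing the cutoff changes $\phi_g$ by at most $C\Lambda^{-1/2}\|g\|_2$ in $L^2$, so it changes $Y$ by $\lesssim\Lambda^{-1/2}$. This proves the first bound in \eqref{eq:B6}. The limit $Y_+$ is invertible because the symplectic maps $Y_t$ have uniformly bounded inverses.

On $J_j=[2^j-1,2^{j+1}-1]\cap[0,T]$, the $2$-variation of $\cL''$ is $\lesssim2^{j/2}$ in $\gS^2$, by \eqref{eq:Lv} and Lemma~\ref{lem:kato}. In operator norm it is $\lesssim2^{-j\delta}$. Interpolating and summing over $j$ gives \eqref{eq:B2} for $\cL''$. Let $O$ be the unitary solution of $dO=d\cL'O$ with $O_0=1$. It satisfies $\|O\|_{V^{4/3}}\lesssim1$. Since $dQ=d\cL'Q+d\cL''\bar P$, we have $Q_t=O_t\int_0^tO^*d\cL''\bar P$. So \eqref{eq:B2} for $Q$ follows from \eqref{eq:young}.

In particular, $\kappa$ and $\gamma$ have $V^2(\gS^2)$-norms $\lesssim2^{j/2}$ on $J_j$. The product rule gives
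\[
d\kappa-d\cL''=d\cL'\kappa+\kappa\,d\cL'^{\,T}+d\cL''\bar\gamma+\gamma\,d\cL'',\qquad d\gamma=d\cL'\gamma+d\cL''\kappa^*+\hc
\]
By \eqref{eq:young}, the integrals of the right-hand sides have $\frac43$-variation $\lesssim2^{j/2-j\delta}$ in $\gS^2$ on $J_j$. This proves \eqref{eq:B3}.

By \eqref{eq:Lv}, \eqref{eq:B3} and Lemmas~\ref{lem:kato} and~\ref{lem:var}(b), we have $\|\sigma_t+iC_t^+v_t\|_{L^2_tL^2_x}\lesssim T^{1/2-\delta}$. An integration by parts gives
\begin{equation}\label{eq:parts}
-iC_t^+v_t=-i\int_0^tK_{t-s}w_s\,ds=I_tw_0+\int_0^tI_{t-s}\dot w_s\,ds .
\end{equation}
By Lemma~\ref{lem:self} and \eqref{eq:r}, this differs from $I_\infty w_t$ by $\lesssim\sqrt T$ in $L^1_tL^2_x$. So \eqref{eq:B4} holds. In the dispersive case $w_t$ is bounded in $H^1$, and $\|w_t-u_+\|_2\le C(1+t)^{-\delta}$. Interpolation, Lemma~\ref{lem:self} and $\Lambda\ge T$ then give the second bound in \eqref{eq:B6}.

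Finally, by \eqref{eq:ON} and \eqref{eq:B2}, the integral in \eqref{eq:B5} is $\lesssim T^{1-1/p}\,T^{2/s-2\delta(1-2/s)}$. Here $1-\frac1p+\frac2s=\frac2q$ and $1-\frac2s\ge\frac16$.
\end{proof}

\subsection{The fluctuation generator}\label{sec:generator}

For paths $X_1,X_2,X_3$ of bounded operators with values in $L^2$, define
\[
\cT_t[X_1,X_2,X_3]_{ijk}=\int_0^t\big\langle C_s^+(X_{1,s}e_i\otimes X_{2,s}e_j),X_{3,s}e_k\big\rangle\,ds .
\]

\begin{lemma}\label{lem:tensor}
Let $x_n=\|X_n\|_{V^{4/3}}$. The $2$-variation of $\cT[X_1,X_2,X_3]$ is at most
\begin{enumerate}
\item[(a)] $Cx_1x_2x_3\sqrt T$ in the norm $\|\cdot\|_{(3)}$,
\item[(b)] $Cx_1x_2\|X_3\|_{L^2_t\gS^2}$ in the norm $\|\cdot\|_{\rm HS}$,
\item[(c)] $Cx_1x_2\sqrt T\,\|X_3\|_{V^2(\gS^{12/5})}$ in the norm $\|\cdot\|_{(2)}$.
\end{enumerate}
The same holds with the indices $1$ and $3$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq:young} we may take $X_1=X_2=1$, and in (a) also $X_3=1$. Then (a) and (b) follow from Lemma~\ref{lem:kato}.

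For (c), pair the second index with a unit vector $g$. The increment over $J$ becomes the operator $\int_Je^{-is\Delta}\bar\varphi_se^{is\Delta}X_{3,s}\,ds$, where $\varphi_s(x)=\langle G_x^\Lambda,e^{-is\omega}g\rangle$. Sobolev's inequality gives $\|\varphi_s\|_3\le C$. By the dual Strichartz estimate in $L^{4/3}_tL^{3/2}_x$, for $\ell^2$-valued functions, the $\gS^2$-norm of this operator is at most $C\|\rho_{X_3}^{1/2}\|_{L^{4/3}(J;L^3)}$. So the $\frac43$-variation is at most $C\sqrt T\|\rho_{X_3}\|^{1/2}_{L^2_tL^{3/2}_x}$. Now apply \eqref{eq:ON} with $q=\frac32$.

The last statement follows from $\langle C^+_s(f\otimes g),f'\rangle=\langle f,C_s^-(f'\otimes\bar g)\rangle$.
\end{proof}

For $X_3=Q^b$ or $X_3=\cL''^{\,b}$, the estimate \eqref{eq:B2} gives
\begin{equation}\label{eq:sizes}
\|X_3\|_{L^2_t\gS^2}\lesssim T,\qquad\sqrt T\,\|X_3\|_{V^2(\gS^{12/5})}\lesssim T^{11/12}.
\end{equation}
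Below we put $T_0=T^{1/12}$.

\begin{proof}[Proof of Propositions~\ref{prop:Z} and~\ref{prop:fine}\textup{(i),(ii)}]
Let $\cN_t$ and $D_t$ be the conjugates of $\cN_b$ and $D(t)$ with $\U^\Lambda(t)$. By \eqref{eq:B1} and \eqref{eq:B2}, the conjugate of $\cN$ is a quadratic polynomial whose norm on $\operatorname{Ran}\Pi_m$ is $\lesssim(1+t)m$. The same holds for $\cN_t$.

Let $F_j$ be the Taylor polynomial of $F$ of degree $j$. Then $|F-F_j|\le Cy^{j+1}$ on $[0,\infty)$. We define $\dot Z$ by replacing $F$ with $F_j$ in $\mathcal R$. Since $\|D(t)(\cN+1)^{-1}\|\le C\Lambda$, we have
\[
\|\mathcal E_t\Pi_m\|\lesssim\Lambda N(Tm/N)^{j+2}\le N^{-4}
\]
for $j=j(A)$ large. The bound $\|\dot Z_t\Pi_m\|\le N^C$ is clear. By Wick's theorem, $\dot Z_t$ is the sum of
\begin{align}
&\eps\int:\!b(t,x)^*b(t,x)\hat\phi(t,x)\!:dx,\label{eq:Z1}\\
&\eps\,\Phi\big(Y_t^\dagger(q_w\sigma_t\oplus0)\big),\label{eq:Z2}\\
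&\eps\int\rho_{Q^b}(t,x)\hat\phi(t,x)\,dx-\eps\,\cN_t\int|u_t(x)|^2\hat\phi(t,x)\,dx,\label{eq:Z3}\\
&D_tF_j(\eps^2\cN_t)+\hc\label{eq:Z4}
\end{align}
We estimate the $2$-variation of their integrals on $\operatorname{Ran}\Pi_m$.

\smallskip\emph{Term \eqref{eq:Z1}.}
Its integral is a sum of eight monomials and their adjoints. Their tensors are $\eps\cT[X_1,X_2,X_3]$ with $X_1,X_3\in\{q_wP^b,Q^b\}$ and $X_2\in\{P^a,Q^a\}$. In the first two positions, $P$ corresponds to $c^*$ and $Q$ to $c$. In the third position the correspondence is reversed.

Six of the monomials contain both $c$ and $c^*$. If the factor that differs from the other two is in position $1$ or $3$, we use Lemma~\ref{lem:tensor}(a). If it is in position $2$, then $X_1$ or $X_3$ equals $Q^b$, and we use (c). So these six contribute $\lesssim\eps T^{11/12}m^{3/2}$.

The other two have the tensors
\[
\cK=\eps\cT[q_wP^b,P^a,Q^b],\qquad\cK'=\eps\cT[Q^b,Q^a,q_wP^b].
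\]
By (b), both have $2$-variation $\lesssim\eps T$ in $\|\cdot\|_{\rm HS}$. By (a) and (c), $\cK$ has $2$-variation $\lesssim\eps T^{11/12}$ in each norm $\|\cdot\|_{(n)}$. This proves Proposition~\ref{prop:fine}(ii).

In the dispersive case $\cK'$ is smaller. Write $Q^a_t=Q^a_{T_0}+(Q_t^a-Q^a_{T_0})$. If a Hilbert--Schmidt operator $H$ acts on the $n$-th index of $\cT$, the result has $\ell^2$-norm at most $\|H\|_{\gS^2}\|\cT\|_{(n)}$. Hence the first part contributes $C\eps T_0^{1/2}T^{11/12}$, by (c). By (b) and \eqref{eq:B1}, the second part contributes $C\eps T_0$ on $[0,T_0]$ and $C\eps T_0^{-\delta}T$ on $[T_0,T]$. So $[\cK']_2\le C\eps T^{1-\beta}$ in $\|\cdot\|_{\rm HS}$.

\smallskip\emph{Term \eqref{eq:Z2}.}
Since $q_ww_t=0$, the divergent term $E^\Lambda w_t$ in \eqref{eq:B4} drops out. As $\|\Sigma^\Lambda w_t\|_2\le C$, the contribution is $\lesssim\eps T\sqrt m$. In the dispersive case, \eqref{eq:B6} shows that the integral equals $\eps t\,\Phi(\zeta)$ up to $C\eps T^{1-\beta}\sqrt m$ in variation.

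\smallskip\emph{Term \eqref{eq:Z3}.}
For $\frac32\le q\le2$ we have $\|\int\rho(x)G_x\,dx\|_2\le C\|\rho\|_q$. By \eqref{eq:B5}, the first part contributes $\lesssim\eps T^{2/q-\delta/3}\sqrt m$. We choose $q$ so close to $2$ that the exponent is at most $1+\eta/2$, and less than $1$ in the dispersive case. By \eqref{eq:r} and \eqref{eq:tail}, the second part contributes
\[
\lesssim\eps m^{3/2}\int_0^T(1+t)r(t)\,dt\lesssim\eps T^{1-\delta}m^{3/2}.
\]

\smallskip\emph{Term \eqref{eq:Z4}.}
The vacuum expectations of $D_t$ and $\cN_t$ are $d_t=\langle\sigma_t,w_t\rangle$ and $n_t=\|Q_t^b\|_{\gS^2}^2$. By \eqref{eq:B4} we have $\int_0^T|d_t|\,dt\lesssim\ell T$, and by \eqref{eq:B2} we have $\|n\|_{V^2}\lesssim T$. The kernels of $D_t-d_t$ are obtained from $C_t^{\pm*}w_t$ by applying blocks of $q_wP$, $P$ and $Q$. Moreover $\dot\cN_t=i(D_t^*-D_t)$. So Lemma~\ref{lem:kato} and \eqref{eq:young} give
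\[
\Big[\int_0^\cdot(D_t-d_t)\Pi_m\,dt\Big]_2+\|(\cN_t-n_t)\Pi_m\|_{V^2}\lesssim\sqrt T\,m .
\]
By Lemma~\ref{lem:var}(a), the term with $(\eps^2\cN_t)^i$ contributes $\lesssim\ell^2\eps^{2i}(Tm)^{i+1}$. The sum over $i\ge1$ is $\lesssim(\ell\eps Tm)^2$. This completes the proof of Proposition~\ref{prop:Z}.

Since $F_j(y)=-y/2+\dots$, we define
\begin{equation}\label{eq:theta}
\theta_t=-\eps^2\int_0^tn_s\Re d_s\,ds .
\end{equation}
Write $D_t\cN_t-d_tn_t=(D_t-d_t)\cN_t+d_t(\cN_t-n_t)$. The same bounds show that the integral of \eqref{eq:Z4} equals $\theta$ up to $C\ell^2(\eps^2T^{3/2}m^2+\eps^4T^3m^3)$ in $2$-variation. Under \eqref{eq:regime}, this error and all the errors of the form $\eps T^{1-\beta}m^{3/2}$ above are negligible. Also $[\theta]_1\le C\ell(\eps T)^2$. This proves Proposition~\ref{prop:fine}(i).
\end{proof}

\subsection{The phase}\label{sec:phase}

\begin{proof}[Proof of Proposition~\ref{prop:fine}\textup{(iii)}]
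We write $\approx$ for equality up to a negligible term. By Lemma~\ref{lem:var}(a), we may change $\cK$ in the definition of $\mathcal J_T$ by a path whose $2$-variation in $\|\cdot\|_{\rm HS}$ is negligible, provided that this path vanishes at $t=0$ and has Lipschitz constant at most $N^C$.

\smallskip\emph{Step 1: reduction to two emissions.}
From $Q=\kappa(P^T)^{-1}$ we get
\[
\cK_t=\eps\int_0^t\big((q_wP^b)^*\otimes(P^a)^*\otimes P^{-1}\big)\,d\cT[1,1,\kappa^b].
\]
Since $\|P^{-1}\|\le1$, the path $P^{-1}$ satisfies the bounds \eqref{eq:B1} for $Y$. We make four replacements and estimate the errors by Lemma~\ref{lem:tensor} and \eqref{eq:sizes}.
\begin{itemize}
\item We replace $\kappa^b$ by $\cL''^{\,b}$. By \eqref{eq:B3} the error is $C\eps T^{1-\delta}$.
\item We freeze the three operators at time $T_0$. The error is $C\eps(T_0+T_0^{-\delta}T)$.
\item We write $P_{T_0}=(1+\gamma_{T_0})^{1/2}O$ with $O$ unitary, and replace each of the three operators by $O^*$. The differences have $\gS^2$-norm at most $C\sqrt{T_0}$, so the error is $C\eps T_0^{1/2}T^{11/12}$.
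\item We replace $\cL''^{\,ba}$ by $-iv^+$, where $v_t^+=\int_0^tC_s^{+*}u_+\,ds$. By \eqref{eq:Lv} and Lemma~\ref{lem:kato} the error is $C\eps T^{1-\delta}$.
\end{itemize}
The result is $-i\eps(O^*)^{\otimes3}y_t$, where $y_t=\int_0^t(C_s^{+*}\otimes1)v_s^+\,ds$. This tensor has one particle index and two field indices. Let $\mathsf X$ exchange the two field indices. Then
\[
\mathcal J_T\approx\eps^2\int_0^T\langle\dot y_t,(1+\mathsf X)y_t\rangle\,dt .
\]
Let $p$ denote the total momentum. Since $\ee(p-l,k)=\ee(p,k)+2k\cdot l$, we have
\begin{align*}
\hat v_t^+(p-l,l)&=\frac{\hat u_+(p)}{\sqrt{\omega(l)}}\int_0^te^{is\ee(p,l)}ds,\\
\hat y_t(p-k-l,k,l)&=\frac{\hat u_+(p)}{\sqrt{\omega(k)\omega(l)}}\int_0^te^{is(\ee(p,k)+2k\cdot l)}\int_0^se^{is'\ee(p,l)}ds'\,ds .
\end{align*}

Let $\lambda=T^{-8/9}$, let $\id_l$ be the indicator function of $\{|\ee(p,l)|\le\lambda\}$, and put $\tilde v=\id_lv^+$ and $\tilde y=\id_ly$. Lemma~\ref{lem:kato} gives
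\begin{equation}\label{eq:vtilde}
\|v_t^+\|^2\le Ct,\qquad\|v_t^+-\tilde v_t\|^2\le C/\lambda,\qquad\|\partial_t\tilde v_t\|^2\le C\lambda .
\end{equation}
Hence $[y-\tilde y]_2\le C\sqrt{T/\lambda}=CT^{17/18}$, and we may replace $y$ by $\tilde y$.

\smallskip\emph{Step 2: the crossing term.}
In $\langle\partial_t\tilde y,\mathsf X\tilde y\rangle$ we may replace $\tilde y$ by $\id_k\id_ly$. Integrating by parts in $s$, we see that the increment of the double time integral over $J$ is at most
\[
T\min(|J|,3|E|^{-1})\le3T|J|^{5/6}|E|^{-1/6},\qquad E=\ee(p,k)+2k\cdot l .
\]
We use cylindrical coordinates around $p$. Then $\ee(p,k)$ and $\ee(p,l)$ do not depend on the azimuthal angles, and $E=E_0+2|k_\perp||l_\perp|\cos\varphi$, where $\varphi$ is the relative angle. Uniformly in $E_0$,
\[
\int_0^{2\pi}|E|^{-1/3}d\varphi\le C(|k_\perp||l_\perp|)^{-1/3}.
\]
The function $\ee(p,\cdot)$ has Hessian at least $2$, and its minimizer lies on the axis. In polar coordinates around the minimizer we thus have $\partial_\varrho\ee\ge2\varrho$. On the support of $\id_k$ we have $|k|\le2|p|$ and $\varrho\le3|p|$. Therefore
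\[
\int\id_k|k_\perp|^{-1/3}dk\le C\lambda\langle p\rangle^{2/3}.
\]
Since $u_+\in H^1$, the increment of $\id_k\id_ly$ over $J$ has norm at most $C\lambda T|J|^{5/6}$. Its $2$-variation is at most $CT^{17/18}$. So the crossing term is negligible.

\smallskip\emph{Step 3: the direct term.}
We have $\langle\partial_t\tilde y_t,\tilde y_t\rangle=\langle\tilde v_t,\int_0^tK_{t-s}\tilde v_s\,ds\rangle$, where $K$ acts on the particle. We integrate by parts as in \eqref{eq:parts}. By Lemma~\ref{lem:self} and \eqref{eq:vtilde},
\[
\int_0^tK_{t-s}\tilde v_s\,ds=i(\Sigma^\Lambda-E^\Lambda)\tilde v_t+O(\sqrt{\lambda t}).
\]
On the support of $\id_l$ we have $|p-l|\le3|p|$, so we may replace $\Sigma^\Lambda$ by $\Sigma$. Thus
\[
\mathcal J_T\approx i\eps^2\int_0^T\langle\tilde v_t,(\Sigma-E^\Lambda)\tilde v_t\rangle\,dt .
\]

\smallskip\emph{Step 4: cancellation of the divergence.}
By \eqref{eq:B6}, $d_t$ equals $\overline{\langle\Sigma\rangle}-E^\Lambda$ up to $CT^{1-\beta}$ in $L^1_t$. Since $\dot n_t=2\Im d_t$, we get $n_t=-2t\Im\langle\Sigma\rangle+O(T^{1-\beta})$. On the other hand,
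\[
\|v_t^+\|^2=-2\Im\int_0^t\langle u_+,I_su_+\rangle\,ds=-2t\Im\langle\Sigma\rangle+O(T^{1-\beta}).
\]
With \eqref{eq:vtilde} this gives $n_t=\|\tilde v_t\|^2+O(T^{1-\beta})$. We insert these formulas in \eqref{eq:theta} and use $E^\Lambda\le C\ell$. The terms with $E^\Lambda$ cancel, and we are left with
\[
\mathcal J_T+i\theta_T\approx i\eps^2\int_0^T\langle\tilde v_t,f\tilde v_t\rangle\,dt,\qquad f=\Sigma-\Re\langle\Sigma\rangle .
\]
Explicitly,
\[
\frac1t\langle\tilde v_t,f\tilde v_t\rangle=\int|\hat u_+(p)|^2\int_{-\lambda}^\lambda\frac{4\sin^2(tE/2)}{tE^2}\int\frac{f(p-l)}{\omega(l)}\,\delta(\ee(p,l)-E)\,dl\,dE\,dp .
\]
The innermost integral is at most $C\langle p\rangle^{2/3}$ by Lemmas~\ref{lem:kato} and~\ref{lem:self}. It is continuous in $E$, as one sees in the polar coordinates of Step~2. So the whole expression is bounded. For $t=sT$ with fixed $s\in(0,1]$ we have $\lambda t\to\infty$, and the expression tends to $\int f\,d\nu$. Both assertions follow, the second by dominated convergence in $s$.
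\end{proof}

\section{Removal of the ultraviolet cutoff}\label{sec:cutoff}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
We follow Nelson's construction \cite{Ne,GW} and keep track of the powers of $N$. Let $\|\chi\|_\eta=1$ and $H_0=\sum_j(-\Delta_j)+\dG_a(\omega)$. The vector $\Psi=X_0^*\id(\mathbb T\le N^{1/\eta})\chi$ differs from $X_0^*\chi$ by at most $N^{-1}$. Since $(u,\alpha)\in H^1\oplus\h_{1/2}$, we have $\langle\Psi,H_0\Psi\rangle\le N^{A_1}$ for some $A_1$.

Put $\Lambda_0=N^{A_1+8}$. For $\Lambda_0\le\Lambda\le\infty$ let
\[
B_x=\id_{\Lambda_0<|k|\le\Lambda}\frac{G_x}{k^2+\omega},\qquad W_\Lambda=W\Big(\eps\sum_jB_{x_j}\Big).
\]
Then $W_\Lambda(H_N^\Lambda+E^\Lambda)W_\Lambda^*=H_0+\mathcal I_\Lambda$ and $W_\infty H_NW_\infty^*=H_0+\mathcal I_\infty$ as forms, where
\begin{multline*}
\mathcal I_\Lambda=E^{\Lambda_0}+\eps\sum_j\hat\phi^{\Lambda_0}(x_j)+2\eps\sum_j\big(-i\nabla_j\cdot a(kB_{x_j})+\hc\big)\\
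+\eps^2\sum_j:\!\big(a(kB_{x_j})+a^*(kB_{x_j})\big)^2\!:+\,\eps^2\sum_{i<j}V(x_i-x_j)
\end{multline*}
and $V(x)=2\Re\langle B_x,\omega B_0\rangle-4\Re\langle G_x,B_0\rangle$; see \cite{GW} or \cite[App.~A]{FLLM}.

The parts of $\omega^{-1/4}kB_0$ and of $V$ with momenta above $\lambda$ have $L^2$-norms $O(\lambda^{-1/4})$. Recall the standard bounds
\begin{gather*}
\|a(f)\psi\|\le\|\omega^{-1/2}f\|_2\|H_0^{1/2}\psi\|,\\
|\langle\psi,a(f)a(g)\psi\rangle|\le C\|\omega^{-1/4}f\|_2\|\omega^{-1/4}g\|_2\langle\psi,(H_0+1)\psi\rangle .
\end{gather*}
Together with Sobolev's inequality they give
\[
\pm\mathcal I_\Lambda\le\tfrac12H_0+CN\Lambda_0,\qquad\pm(\mathcal I_\Lambda-\mathcal I_\infty)\le CN\Lambda^{-1/4}(H_0+1).
\]
Let $\psi_\Lambda(t)=e^{-it(H_0+\mathcal I_\Lambda)}\Psi$. By conservation of energy, its $H_0$-expectation is at most $CN\Lambda_0$. Differentiating the squared norm of the difference, we get
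\[
\|\psi_\Lambda(t)-\psi_\infty(t)\|^2\le CtN^2\Lambda_0\Lambda^{-1/4}.
\]
Moreover, $\|\id_{|k|>\lambda}B_0\|_2\le C/\lambda$. This implies $\|(W_\Lambda-1)\Psi\|\le CN^{-1}$ and $\|(W_\Lambda^*-W_\infty^*)\psi_\infty(t)\|\le CN\Lambda_0^{1/2}\Lambda^{-1}$.

Let $\Lambda\ge N^{A_0}$ be finite, with $A_0$ large. Then $\Psi_\Lambda(t)=W_\Lambda^*\psi_\Lambda(t)$ evolves with $H_N^\Lambda+E^\Lambda$ and stays within $CN^{-1}$ of $e^{-itH_N}X_0^*\chi$ for $t\le N$. Since $\|kB_0\|_2^2\le C\ln\Lambda$ and $\|\omega^{1/2}B_0\|_2\le C$, its $H_0$-expectation is at most $N^C\ln\Lambda$, with $C$ independent of $A_0$.

By the shift property of the Weyl operator and \eqref{eq:SKG}, the vector $W(\sqrt N\alpha_t)^*\Psi_\Lambda(t)$ evolves with
\[
\widetilde H(t)+E^\Lambda-\sum_j\phi_{\id_{|k|>\Lambda}\alpha_t}(x_j)-\sqrt N\big(a(g_t)+a^*(g_t)\big),\qquad g_t=\id_{|k|>\Lambda}\int G_x|u_t|^2dx .
\]
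Here $\widetilde H$ is given by \eqref{eq:tildeH}. We have $\|\phi_{\id_{|k|>\Lambda}\alpha_t}\|_3+\|g_t\|_2\le C\Lambda^{-1/2}$. So the last two terms, applied to this vector, have norm at most $N^C\Lambda^{-1/2}\sqrt{\ln\Lambda}\le N^{-2}$. Duhamel's formula now gives
\[
\|X_t\Psi_\Lambda(t)-e^{-itE^\Lambda}\mathcal U_N(t)X_0X_0^*\chi\|\le CN^{-1}.
\]
Finally, $\|\chi-X_0X_0^*\chi\|\le N^{-3/2}$.
\end{proof}

\appendix

\section{Dispersive solutions}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
We first omit the constant in $h_t$. The free waves $u^0=e^{it\Delta}u_+$ and $\phi^0=\phi_{e^{-it\omega}\alpha_+}$ are bounded in $H^3$ and are $O(t^{-3/2})$ in $W^{3,\infty}$. Write the solution as $(u^0+v,e^{-it\omega}\alpha_++g)$. We solve Duhamel's equations from $t=\infty$ in a ball for the norm
\[
\sup_{t\ge t_0}t^{1/2}\big(\|v\|_{L^\infty(t,\infty;H^3)}+\|v\|_{L^2(t,\infty;W^{3,6})}+\|g\|_{L^\infty(t,\infty;\h_{5/2})}\big).
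\]
By the Strichartz estimates \cite{KT}, it suffices to bound $\phi u$ in $L^1H^3+L^{4/3}W^{3,3/2}$ and $|u|^2$ in $L^1H^2$ on the intervals $[t,2t]$. The products of two free waves are $O(t^{-1/2})$. The terms linear in $(v,g)$ are $O(t^{-1})$. For the quadratic terms we have
\begin{gather*}
\|\phi_gv\|_{L^{4/3}W^{3,3/2}}\le Ct^{1/4}\|g\|_{L^\infty\h_{5/2}}\|v\|_{L^2W^{3,6}},\\
\||v|^2\|_{L^1H^2}\le Ct^{1/4}\|v\|_{L^\infty H^3}^{1/2}\|v\|_{L^2W^{3,6}}^{3/2},
\end{gather*}
and both are $O(t^{-3/4})$. The same bounds hold for differences. So the map is a contraction for large $t_0$.

The Klein--Gordon group satisfies $\|e^{it\sqrt{1-\Delta}}f\|_{L^2_tL^6_x}\le C\|f\|_{H^1}$, by \cite{KT} and the dispersive estimate on dyadic frequencies. Hence $\|u\|_{L^2(t,\infty;L^6)}+\|\phi_\alpha\|_{L^2(t,\infty;L^6)}\le Ct^{-1/2}$. This gives \eqref{eq:disp} with $\delta_0=\frac13$. The omitted constant is integrable in time by \eqref{eq:r}, and we restore it by a phase that tends to one. By global well-posedness the solution extends to $t=0$. Its mass is $\|u_+\|_2^2=1$.
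\end{proof}

\section{An unstable standing wave}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
\emph{Step 1: the standing wave.}
For real radial $v\in H^1$ let $\varrho_v(k)=\int e^{-ikx}v(x)^2dx$ and
\[
\cP(v)=\int\omega^{-2}|\varrho_v|^2,\qquad\cP_1(v)=\int k^2\omega^{-4}|\varrho_v|^2,\qquad E(v)=\|\nabla v\|_2^2-\cP(v).
\]
A critical point $u$ of $E$ on the unit sphere of $L^2$ gives a standing wave, with $\alpha=-\omega^{-3/2}\varrho_u$. We have $\varrho_v=\hat v*\hat v$ and $\int|p|^{-2}|k-p|^{-2}dp=\pi^3/|k|$. So the Cauchy--Schwarz inequality gives $\int|k||\varrho_v|^2\le\pi^3\|\nabla v\|_2^4$. Since $k^2\omega^{-4}\le|k|/2$, it follows that $\cP_1(v)\le16\|\nabla v\|_2^4$.

Let $k_0=\frac1{100}$ and $v_\mu=\mu^{3/2}v(\mu\,\cdot)$. On the set $\{\|v\|_2\le1,\ \|\nabla v\|_2^2\le k_0\}$ consider
\[
e_v(\mu)=k_0\mu^2-\cP(v_\mu),\qquad\mathsf m(v)=\max_{0\le\mu\le1}e_v(\mu).
\]
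Put $K=k_0\mu^2$, and evaluate $\cP$ and $\cP_1$ at $v_\mu$. Then $\mu e_v'=2K-3\cP+2\cP_1$. At a zero $\mu\in(0,1]$ of $e_v'$, a direct computation with $s=\omega^{-2}$ gives
\[
\mu^2e_v''=\int s(1+4s-8s^2)|\varrho_{v_\mu}|^2\le-3\cP+12\cP_1\le-2K+192K^2<0 .
\]
So $e_v$ has at most one critical point in $(0,1]$, and it is a nondegenerate maximum.

If $e_v'(1)\ge0$, then $\mathsf m(v)\ge\frac13k_0-\frac{32}3k_0^2>0.0022$. On the other hand, let $v$ be the normalized Gaussian with $\|\nabla v\|_2^2=k_0$. Jensen's inequality gives
\[
\cP(v_\mu)\ge\frac{(4\pi K/3)^{3/2}}{1+2K}\ge8.4\,K^{3/2},
\]
and so $\mathsf m(v)\le\frac4{27}(8.4)^{-2}<0.0021$.

Radial functions in $H^1$ embed compactly in $L^4$, so $\mathsf m$ is weakly continuous. It therefore has a minimizer $v\ge0$. By the above, $v\ne0$ and $e_v$ attains its maximum at a nondegenerate point $\mu_*\in(0,1)$. Both constraints are attained. Otherwise one of the maps $v\mapsto v_\mu$ and $v\mapsto\mu^{-1/2}v(\cdot/\mu)$, with $\mu$ slightly larger than one, would lower $\mathsf m$.

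For $v'$ near $v$, let $\tilde{\mathsf m}(v')$ be the maximum of $E(v'_\mu)$ over $\mu$ near $\mu_*$. This function is $C^1$ and invariant under small dilations. It equals $\mathsf m$ when $\|\nabla v'\|_2^2=k_0$. Hence $v$ is a local minimizer of $\tilde{\mathsf m}$ on the unit sphere. The derivative of $\tilde{\mathsf m}$ at $v$ is that of $v'\mapsto E(v'_{\mu_*})$. Thus $u=v_{\mu_*}$ is a critical point of $E$ on the sphere:
\[
Lu=0,\qquad L=-\Delta+\phi_\alpha+\mathsf b,\qquad\mathsf b=2\cP(u)-\|\nabla u\|_2^2\ge\tfrac12\cP(u)>0 .
\]
Consequently $u$ is smooth, positive and exponentially decaying. It is the ground state of $L$, and $L$ has a positive lower bound on $\{u\}^\perp$.

\smallskip\emph{Step 2: a growing mode.}
In \eqref{eq:lin}, remove the phase of $u_t$ from $f$, and write the result as $f_1+if_2$ with real $f_1,f_2\perp u$. With $q=q_0$ the equations become
\[
\dot f_1=Lf_2,\qquad\dot f_2=-Lf_1-qu\phi_g,\qquad(\partial_t^2+1-\Delta)\phi_g=-4(2\pi)^3uf_1 .
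\]
A solution proportional to $e^{\lambda t}$ exists if the operator
\[
\mathcal M_\lambda=\lambda^2L^{-1}+L-4(2\pi)^3\,qu(\lambda^2+1-\Delta)^{-1}uq
\]
on $\{u\}^\perp$ has a kernel. For $\psi=(x\cdot\nabla+\frac32)u$ we have $2\langle\psi,\mathcal M_0\psi\rangle=\partial_\mu^2E(u_\mu)|_{\mu=1}<0$. For large $\lambda$ we have $\mathcal M_\lambda\ge2\lambda-C>0$. The last term of $\mathcal M_\lambda$ is compact, so the essential spectrum has a positive lower bound. By continuity, zero is an eigenvalue for some $\lambda>0$.

It follows that for each $t$ there is a unit vector $z=f\oplus0$ with $\|\Theta(t)^\dagger z\|\ge C^{-1}e^{\lambda t}$.

\smallskip\emph{Step 3: breakdown.}
In the state $\U^\Lambda(t)\Omega$, the observable $\Phi(z)$ is Gaussian with variance $\|\Theta^\Lambda(t)^\dagger z\|^2$. On the other hand, $\|\Phi(z)\id(\cN_b\le N)\|\le2\sqrt{N+1}$. We split the state according to whether $|\Phi(z)|\le y$ or not, and let $\Lambda\to\infty$. This gives
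\[
\|X_t^*\U(t)\Omega\|\le\|\id(\cN_b\le N)\U(t)\Omega\|\le C(ye^{-\lambda t})^{1/2}+C\sqrt N/y .
\]
For $y=(Ne^{\lambda t})^{1/3}$ the right-hand side is $CN^{1/6}e^{-\lambda t/3}$. Since $e^{-itH_N}X_0^*\Omega$ is a unit vector, the theorem follows.
\end{proof}

\end{document}
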